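\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\lf}{{\bullet}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\width}{\mathrm{wd}}

\title{Repeated Application of $B$-Monomials is Eventually Cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A combinator $X$ has the $\rho$-property if the sequence $X,\ XX,\ XXX,\dots$
is eventually periodic modulo $\beta\eta$-conversion. Nakano conjectured that,
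among the terms built from the composition combinator $B$, this happens
exactly for the monomials $B,\ BB,\ B(BB),\dots$. The first seven monomials
were confirmed by computer, the last of them after about $3\cdot10^{12}$
applications. We prove that every monomial has the $\rho$-property. More
generally, applying a $B$-term to monomials of degree at most $n$, in any
order and any number of times, produces only finitely many terms. Starting
from $B$, their number is $2^{2^{\Theta(n)}}$. The proof attaches two
non-increasing potentials to each variable of a normal form. We also show that
this stronger finiteness property characterises the monomials: for large $n$,
it fails as soon as any other $B$-term is admitted as an argument. The
``only if'' half of the original conjecture remains open.
\end{abstract}

\section{Introduction}

The combinator $B=\lambda fgx.\,f(gx)$ composes two functions. It neither
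copies nor discards an argument, so every term built from it has a normal
form. Nevertheless, such terms can behave in a complicated way under
iteration. Write
\[
  X_{(1)}=X,\qquad X_{(i+1)}=X_{(i)}\,X .
\]
A short calculation gives
\[
  B_{(6)}\;=\;\lambda f x_1x_2x_3x_4.\,f\,(x_1x_2)\,(x_3x_4)\;=\;B_{(10)},
\]
where equality of terms means $\beta\eta$-convertibility, as it does
throughout the paper. A term $X$ has the \emph{$\rho$-property} if
$X_{(i)}=X_{(i+j)}$ for some $i,j\ge1$. The least such pair is written
$\rho(X)$.

A \emph{$B$-term} is a term built from $B$ by application. The
\emph{monomial} $b_n$ of degree $n$, also written $B^nB$, is defined by
$b_0=B$ and $b_{n+1}=B\,b_n$. The following values are known
\cite{IN18,IN20}.
\[
\begin{array}{ll}
\rho(b_0)=(6,\,4), & \rho(b_4)=(191206,\ 431453),\\
\rho(b_1)=(32,\,20), & \rho(b_5)=(766241307,\ 234444571),\\
\rho(b_2)=(258,\,36), & \rho(b_6)=(2641033883877,\ 339020201163).\\
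\rho(b_3)=(4240,\,5796),\qquad &
\end{array}
\]
Nakano's conjecture \cite{Nak08,IN20} states that a $B$-term has the
$\rho$-property if and only if it is equal to a monomial. We prove the ``if''
half for all degrees.

\subsection{Overview of computation}

The normal form of a $B$-term applies a head variable to a list of arguments.
Each argument is a binary tree of variables, and each variable occurs once, in
the order of binding. Hence the term is determined by a list of unlabelled
trees. Write $\lf$ for a leaf and $\cc=(\lf\lf)$, and pad lists on the right
with leaves.

Applying a term to $b_p$ has two effects on its list. The trees at positions
$p+2$ and $p+3$ are joined. The first tree loses its first leaf and falls
apart into the arguments of that leaf. For $p=0$, the terms
$B_{(1)},\dots,B_{(10)}$ are
\[
\begin{array}{l}
\langle\cc\rangle\to\langle\lf,\cc\rangle\to\langle(\cc\lf)\rangle
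\to\langle\lf,\lf,\cc\rangle\to\langle(\lf\cc)\rangle
\to\underline{\langle\cc,\cc\rangle}\\[2pt]
\qquad\to\langle\lf,(\cc\lf)\rangle\to\langle((\cc\lf)\lf)\rangle
\to\langle\lf,\lf,\lf,\cc\rangle\to\underline{\langle\cc,\cc\rangle}.
\end{array}
\]
Every step creates one inner node and destroys a varying number of them. The
task is to show that the total number stays bounded.

\subsection{Proof by potentials}

A large term may still grow, so it is not enough to inspect the current term
(Example~\ref{ex:comb}). We look backwards from a moment at which the size is
as large as it has ever been, and select an earlier moment at which it was
almost as large. One potential shows that, at the earlier moment, a branch
with many right edges would require a larger term in the past. A second
potential shows that a branch with many left edges would force a large drop in
size before the record is reached. Both are impossible, so the trees at the
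earlier moment have bounded height. This bounds the record.

\subsection{Previous approaches}

Ikebuchi and Nakano \cite{IN18,IN20} axiomatised equality of $B$-terms and
gave a canonical representation by decreasing compositions of monomials. They
derived a fast algorithm for application from it, and used cycle detection to
obtain $\rho(b_n)$ for $n\le6$. They also proved that several families of
non-monomials do not have the $\rho$-property.

\subsection{Novelty of this paper}

To our knowledge, the $\rho$-property was not known for any $b_n$ with
$n\ge7$. Our proof covers every degree and uses no computer search. It also
allows the initial term to be arbitrary and the argument to change at every
step. In this setting we obtain doubly exponential upper and lower bounds and
a converse. We do not prove that a non-monomial diverges when it is the
\emph{only} argument.

\subsection{Organisation}

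Section~\ref{sec:forest} translates application into an operation on forests,
and \S\ref{sec:pot} introduces the potentials. Finiteness is proved in
\S\ref{sec:fin}, the lower bound in \S\ref{sec:low}, and the converse in
\S\ref{sec:char}. Examples, related work and a summary follow in
\S\S\ref{sec:ex}--\ref{sec:conc}.

\section{Forest Semantics of $B$-Terms}\label{sec:forest}

The description of $B$-terms by trees is known \cite{IN20}. We derive the
version that we need.

\subsection{Forests}

\emph{Trees} are given by $T::=\lf\mid(T\,T)$, and juxtaposition associates to
the left. A tree is \emph{non-trivial} if it is not a leaf. We write $|T|$ for
the number of leaves of $T$. Every tree has a unique form
$\lf\,U_1\cdots U_d$ with $d\ge0$.

\begin{definition}
A \emph{forest} is an infinite list $F=\langle T_1,T_2,\dots\rangle$ of trees,
only finitely many of which are non-trivial. Trailing leaves are omitted in
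the notation. The \emph{size} $\|F\|$ is the number of inner nodes. The
\emph{width} $\width(F)$ is the number of leaves up to the end of the last
non-trivial tree, or $0$ if there is none.

If $T_i=\lf$ for all $i>r$, we put
\[
  \den F=\lambda f x_1\dots x_N.\ f\,T_1\cdots T_r ,
\]
where the $N$ leaves of $T_1,\dots,T_r$ are filled with $x_1,\dots,x_N$ from
left to right. By $\eta$-conversion, this does not depend on $r$.
\end{definition}

For forests $G$ and $H$, let $G[H]$ be the result of replacing the $i$-th leaf
of $G$ by the $i$-th tree of $H$, for every $i$. If
$F=\langle T_1,T_2,\dots\rangle$ and $T_1=\lf\,U_1\cdots U_d$, define
\begin{equation}\label{eq:app}
  F\cdot G=\bigl\langle U_1,\dots,U_d,\ G[\langle T_2,T_3,\dots\rangle]\bigr\rangle .
\end{equation}
Here and below, a list written inside a list is spliced in. Note that
$\|F\cdot G\|=\|F\|+\|G\|-d\ge\|G\|$.

\begin{proposition}\label{prop:sem}\leavevmode
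\begin{enumerate}[label=(\roman*),nosep]
\item $\den F=\den G$ if and only if $F=G$.
\item $\den F\,\den G=\den{F\cdot G}$.
\item Every $B$-term equals $\den F$ for a unique forest $F$, and
$\|F\|\ge1$. It equals a monomial if and only if $\|F\|=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) With $r$ chosen least, $\den F$ is a $\beta\eta$-normal form from which
$F$ can be read off. Normal forms are unique by the Church--Rosser theorem
\cite{Bar84}.

(ii) Write $\den F$ with $r>\width(G)$, and write $\den G$ with $r-1$
variables after $f$. Then
\[
  \den F\,\den G=\lambda x_1\dots x_N.\ \den G\,T_1\cdots T_r
  =\lambda x_1\dots x_N.\ T_1\,G_1\cdots G_e ,
\]
where $\langle G_1,\dots,G_e\rangle=G[\langle T_2,T_3,\dots\rangle]$. Since
$T_1=x_1U_1\cdots U_d$, this is $\den{F\cdot G}$ with $x_1$ as the head
variable.

(iii) We have $B=\den{\langle\cc\rangle}$, so the first claim follows from (i)
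and (ii). By induction on $p$,
\[
  b_p=\lambda f x_1\dots x_p\,g\,y.\ f\,x_1\cdots x_p\,(g\,y).
\]
Its forest consists of $p$ leaves followed by $\cc$. These are exactly the
forests of size one.
\end{proof}

From now on we identify a $B$-term with its forest.

\subsection{Steps and orbits}

To \emph{join at $m$} is to replace the trees $T_m,T_{m+1}$ of a forest by the
single tree $(T_mT_{m+1})$. To \emph{open} a forest is to replace its first
tree $\lf\,U_1\cdots U_d$ by $U_1,\dots,U_d$. By \eqref{eq:app}, $F\cdot b_p$
is obtained from $F$ by joining at $m=p+2$ and then opening. We call this a
\emph{step at $m$}. Since $m\ge2$, the join does not touch the first tree.

A step deletes the first leaf and keeps all other leaves in order. We can
therefore follow an individual leaf through a sequence of steps.

\begin{definition}
For a $B$-term $Y$ and a set $\mathcal A$ of $B$-terms, the \emph{orbit}
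$\Orb(Y,\mathcal A)$ is the set of $\beta\eta$-classes of the terms
$Y\,A_1\cdots A_r$ with $r\ge0$ and $A_1,\dots,A_r\in\mathcal A$. We write
$\Orb_n(Y)$ for $\Orb(Y,\{b_0,\dots,b_n\})$.
\end{definition}

Thus $X$ has the $\rho$-property if and only if $\Orb(X,\{X\})$ is finite.

\section{Potentials on Leaves}\label{sec:pot}

\begin{definition}
Let $x$ be a leaf of a forest $F$. Let $\pos(x)$ be the position of the tree
containing $x$. Let $l(x)$ and $r(x)$ be the numbers of left and right edges
on the path from the root of that tree to $x$. The \emph{potentials} of $x$
are
\[
  L_F(x)=\|F\|+\pos(x)-l(x),\qquad R_F(x)=\|F\|+\pos(x)+r(x).
\]
\end{definition}

The depth of $x$ in its tree is the difference $R_F(x)-L_F(x)$.

\begin{proposition}\label{prop:pot}
Let $F'$ be obtained from $F$ by a step at $m$, and let $x$ be a leaf of $F$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $x$ is the deleted leaf, then $L_F(x)=\|F'\|$.
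\item Otherwise $R_{F'}(x)\le R_F(x)$, and
\[
  L_{F'}(x)=\begin{cases}
    L_F(x) & \text{if $\pos(x)<m$ in $F$,}\\
    L_F(x)-1 & \text{if $\pos(x)\ge m$ in $F$.}
  \end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F=\langle T_1,T_2,\dots\rangle$ with $T_1=\lf\,U_1\cdots U_d$. The size
changes by $1-d$. The deleted leaf has $\pos(x)=1$ and $l(x)=d$, which gives
(i). For the other leaves, the changes are as follows.
\[
\begin{array}{l|ccc|cc}
\text{place of $x$ in $F$} & \Delta\pos & \Delta l & \Delta r & \Delta L & \Delta R\\ \hline
U_j\quad(1\le j\le d) & j-1 & j-d & -1 & 0 & j-d-1\\
T_i\quad(2\le i<m) & d-1 & 0 & 0 & 0 & 0\\
T_m & d-1 & 1 & 0 & -1 & 0\\
T_{m+1} & d-2 & 0 & 1 & -1 & 0\\
T_i\quad(i>m+1) & d-2 & 0 & 0 & -1 & -1
\end{array}
\]
The last two columns give (ii).
\end{proof}

\section{Finiteness of Orbits}\label{sec:fin}

Fix $n\ge0$, and put
\[
  w=n+3,\qquad M_n=w\cdot8^w .
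\]
A \emph{run} is a sequence of forests $F_0,F_1,\dots$ in which $F_{t+1}$ is
obtained from $F_t$ by a step at some $m_t$ with $2\le m_t\le w-1$. These are
the steps given by $b_0,\dots,b_n$. Their joins involve only the first $w$
trees. Put $z_t=\|F_t\|$, so that $z_{t+1}\le z_t+1$.

\subsection{Entry times}

Number the leaves of $F_0$ as $0,1,2,\dots$ from left to right. Then $F_t$ has
the leaves $t,t+1,\dots$. We write $\pos_t$, $L_t$ and $R_t$ for the values in
$F_t$. By Proposition~\ref{prop:pot}, $L_t(x)$ and $R_t(x)$ are non-increasing
for $0\le t\le x$, and
\begin{equation}\label{eq:exit}
  L_x(x)=z_{x+1}.
\end{equation}

The \emph{entry time} $e(x)$ of a leaf $x$ is the least $t$ with
$\pos_t(x)\le w$. Since $\pos_x(x)=1$, we have $e(x)\le x$. Put
$N=\width(F_0)$. A leaf $x\ge N$ is a tree by itself in $F_0$. It is still a
tree by itself in $F_{e(x)}$, because no earlier join can reach it. Hence
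\begin{equation}\label{eq:entry}
  L_{e(x)}(x)=R_{e(x)}(x)\le z_{e(x)}+w\qquad\text{for }x\ge N .
\end{equation}

\subsection{Bounding a record}

\begin{proposition}\label{prop:record}
Let $s\ge1$ satisfy $z_u\le z_s$ for all $u\le s$. If $e(s-1)\ge N$, then
$z_s\le M_n$. Otherwise $z_s\le 2N+w$.
\end{proposition}

\begin{proof}
Put $M=z_s$, $x=s-1$ and $t=e(x)$. If $x<N$, then $t<N$ and
$M\le z_0+s\le2N$. So assume $x\ge N$. By \eqref{eq:exit} and
\eqref{eq:entry},
\begin{equation}\label{eq:chain}
  M=L_x(x)\le L_u(x)\le L_t(x)\le z_t+w\le M+w\qquad(t\le u\le x).
\end{equation}
If $t<N$, this gives $M\le z_0+t+w\le 2N+w$. It remains to treat $t\ge N$.

\smallskip
\emph{The size stays close to $M$.} We claim that
\begin{equation}\label{eq:plateau}
  z_u\ge M-2w\qquad(t\le u\le x).
\end{equation}
Call $u\in[t,x]$ \emph{near} if $\pos_u(x)<m_u$. The time $u=x$ is near,
because $\pos_x(x)=1$. If $u$ is not near, then $L_{u+1}(x)=L_u(x)-1$ by
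Proposition~\ref{prop:pot}. By \eqref{eq:chain}, at most $w$ times in $[t,x]$
are therefore not near. At a near time $v$,
\[
  z_v\ \ge\ L_v(x)-\pos_v(x)\ \ge\ M-w .
\]
For every $u\in[t,x]$ there is a near time $v$ with $u\le v\le u+w$. The size
grows by at most one per step, so $z_u\ge z_v-w\ge M-2w$.

\smallskip
\emph{The forest $F_t$ has few non-trivial trees.} Before time $t$, the leaf
$x$ and all later leaves are at positions greater than $w$. So each of them is
a tree by itself in $F_t$. All non-trivial trees of $F_t$ thus precede $x$.
Since $\pos_t(x)\le w$, there are at most $w-1$ of them.

\smallskip
\emph{These trees have small height.} Let $y$ be a leaf of one of them. Then
$N\le t\le y<x$, and $e(y)\le t$ because $\pos_t(y)\le w$. Looking back to the
entry of $y$, we get from \eqref{eq:entry}
\[
  R_t(y)\le R_{e(y)}(y)\le z_{e(y)}+w\le M+w .
\]
Looking ahead to the deletion of $y$, we get from \eqref{eq:exit} and
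\eqref{eq:plateau}
\[
  L_t(y)\ge L_y(y)=z_{y+1}\ge M-2w .
\]
So $y$ has depth $R_t(y)-L_t(y)\le3w$.

\smallskip
A tree of height at most $3w$ has at most $8^w-1$ inner nodes. By
\eqref{eq:chain},
\[
  M\le z_t+w\le(w-1)(8^w-1)+w\le M_n.\qedhere
\]
\end{proof}

\subsection{Establishing the $\rho$-property}

\begin{theorem}\label{th:fin}
For every $B$-term $Y$ and every $n\ge0$, the orbit $\Orb_n(Y)$ is finite.
More precisely, let $M^*=\max\{M_n,\ 2\,\width(Y)+w\}$. Every element of
$\Orb_n(Y)$ has size at most $M^*$, and $|\Orb_n(Y)|\le4^{M^*+w}$.
\end{theorem}

\begin{proof}
Every element of the orbit occurs in a run with $F_0=Y$. We have
$z_0\le\width(Y)$, and Proposition~\ref{prop:record} bounds every later
record. So $z_t\le M^*$ for all $t$.

A non-trivial tree of $F_{t+1}$ is either a subtree of a tree of $F_t$, or the
newly joined tree. The first $w$ trees of $F_t$ have at most $z_t+w$ leaves,
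and the step deletes the first leaf. Hence
\begin{equation}\label{eq:width}
  \width(F_{t+1})\le\max\{\width(F_t)-1,\ z_t+w\}.
\end{equation}
It follows that every $F_t$ has width at most $W=M^*+w$.

Such a forest is determined by the trees $T_1,\dots,T_r$ on its first $W$
leaves. These are determined by the single tree $\lf\,T_1\cdots T_r$, which
has $W+1$ leaves. The number of trees with $W+1$ leaves is the $W$-th Catalan
number, which is at most $4^W$.
\end{proof}

\begin{corollary}\label{cor:rho}
Every monomial $b_n$ has the $\rho$-property. If $\rho(b_n)=(i,j)$, then
\[
  i+j-1\le4^{M_n+n+3}.
\]
\end{corollary}

\begin{proof}
All terms $(b_n)_{(k)}$ lie in $\Orb_n(b_n)$. Since $\width(b_n)=n+2$, we have
$M^*=M_n$. The first $i+j-1$ terms of the sequence are distinct.
\end{proof}

The cycles that can be reached are bounded independently of the initial term.

\begin{corollary}
For each $n$, only finitely many $B$-terms $Y$, up to $\beta\eta$-conversion,
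satisfy an equation $Y\,b_{p_1}\cdots b_{p_r}=Y$ with $r\ge1$ and
$p_1,\dots,p_r\le n$.
\end{corollary}

\begin{proof}
Repeating the arguments gives a periodic run from $Y$. Its maximum size is
attained at arbitrarily large times $s$. At each time only finitely many
leaves lie in the first $w$ trees, so $e(s-1)\ge\width(Y)$ for all large $s$.
By Proposition~\ref{prop:record}, the maximum size is at most $M_n$. By
\eqref{eq:width}, the width is eventually at most $M_n+w$. By periodicity,
this holds for $Y$ itself.
\end{proof}

\section{Constructing Forests by Monomials}\label{sec:low}

We now use monomials to build a prescribed forest while another one is being
consumed. Opening removes exactly the first leaf and its ancestors. Hence,
after $j$ openings, a list $A$ of trees has become the list of its maximal
subtrees that contain none of its first $j$ leaves. We call this list the
\emph{$j$-th remainder} of $A$.

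\begin{lemma}\label{lem:transfer}
Let $A$ be a finite list of trees with $N\ge1$ leaves, whose $j$-th remainder
has at most $a$ trees for every $j<N$. Suppose that a forest $H'$ is obtained
from a forest $H$ by $N$ successive joins, each at a position at most $J$.
Then $\langle A,H\rangle$ can be transformed into $H'$ by applying it to $N$
monomials of degree at most $a+J-2$.
\end{lemma}

\begin{proof}
For $j<N$, suppose that after $j$ steps the forest consists of the $j$-th
remainder of $A$, followed by the result of the first $j$ joins on $H$. Let
the remainder have $a_j$ trees, and let the next join be at position $i$. Take
a step at $a_j+i$. This is possible because $2\le a_j+i\le a+J$, and it gives
the same situation for $j+1$. The $N$-th remainder is empty.
\end{proof}

\begin{proposition}\label{prop:reach}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item If $T$ is a non-trivial tree of height at most $h$, then
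$\langle T\rangle\in\Orb_{2h-2}(B)$.
\item Every forest of size at least two lies in $\Orb_n(B)$ for some $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use induction on $|T|$. If $|T|=2$, then $\langle T\rangle=B$.
Otherwise, replace one subtree $\cc$ of $T$ by a leaf. This gives a
non-trivial tree $S$ of height at most $h$ with $N=|T|-1$ leaves.

For $0<j<N$, the first tree in the $j$-th remainder of $S$ is rooted at a
right child $v$. The other trees correspond to the left edges on the path to
$v$, of which there are at most $h-1$. So every remainder has at most $h$
trees.

Starting from the forest of leaves, build $T$ by $N$ joins in post-order. When
an inner node $v$ is formed, the trees to its left correspond to the right
edges on the path to $v$. So every join is at a position at most $h$. Now
Lemma~\ref{lem:transfer}, with $a=J=h$, leads from $\langle S\rangle$ to
$\langle T\rangle$.

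(ii) A forest of size $N\ge2$ is obtained from the forest of leaves by $N$
joins. Reach a tree with $N$ leaves by (i), and apply
Lemma~\ref{lem:transfer}.
\end{proof}

\begin{theorem}\label{th:count}
For every $n\ge0$,
\[
  2^{2^{\lfloor n/2\rfloor}}\ \le\ |\Orb_n(B)|\ \le\ 4^{(n+3)(8^{n+3}+1)} .
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{th:fin}. For $n\le1$, the lower bound follows
from $B\ne BB$. For $n\ge2$, take the complete tree of height
$\lfloor n/2\rfloor$ and replace any subset of its leaves by $\cc$. The
resulting trees are distinct and non-trivial, and have height at most
$\lfloor n/2\rfloor+1$. By Proposition~\ref{prop:reach}(i), they all lie in
$\Orb_n(B)$.
\end{proof}

\begin{remark}
The lower bound uses the freedom to vary the argument. It does not show that
the bound on $\rho(b_n)$ in Corollary~\ref{cor:rho} is close to the truth.
\end{remark}

\section{Characterisation of Monomials}\label{sec:char}

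We show that Theorem~\ref{th:fin} cannot be extended to any further argument.
Fix a $B$-term $X$ that is not a monomial. Its forest has size $k+1$ for some
$k\ge1$. We construct a tree context $K$ whose copies can be moved, one at a
time, from one nest to another. The $k$ additional nodes of $X$ pay for each
move. In this section, \emph{bounded} means bounded in terms of $X$ alone.

\subsection{A context associated with $X$}

Let $X$ have $p$ trivial trees before its first non-trivial tree, and put
$g=\lfloor p/k\rfloor+1$. Let $X_0$ be the forest obtained by removing the
first $(g-1)k$ trees of $X$, all of which are trivial. The first non-trivial
tree of $X_0$ begins at one of its first $k$ leaves. We call the $(k+1)$-th
leaf of $X_0$ the \emph{hole}.

\begin{lemma}\label{lem:context}
A sequence of joins turns $X_0$ into a forest $\langle C\rangle$ such that $C$
contains the hole, and the path to the hole has exactly $k$ left edges.
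\end{lemma}

\begin{proof}
Let $\delta$ be the number of left edges on the path to the hole in $X_0$. Let
$\varepsilon=1$ if a non-trivial tree follows the tree of the hole, and
$\varepsilon=0$ otherwise.

Consider the first leaf of the first non-trivial tree. It precedes the hole,
and it is the left child of its parent $v$. So $v$ is not one of the $\delta$
nodes that have the hole in their left subtree. Nor does $v$ lie in a tree
after that of the hole. Counting inner nodes gives
$\delta+\varepsilon+1\le k+1$.

Join all preceding trees onto the tree of the hole from the left. This adds
only right edges to the path. If $\varepsilon=1$, join the following trees, up
to the last non-trivial one, into a single tree, and attach it on the right.
Finally attach $k-\delta-\varepsilon$ further leaves on the right, one at a
time.
\end{proof}

Let $V_1,\dots,V_k$ be the subtrees of $C$ that hang to the right of the path
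to the hole, listed from left to right. Put $q=|V_1|+\dots+|V_k|$. Then $C$
has $k+1+q$ leaves and $k+q$ inner nodes. Thus Lemma~\ref{lem:context} uses
exactly $q-1$ joins.

The hole is not the first leaf of $C$, so its path contains a right edge. Let
$j\ge0$ be the number of left edges after the last right edge. For a tree $S$,
define the tree $I[S]$ and the list $Q$ by
\[
  I[S]=S\,V_1\cdots V_j,\qquad Q=V_{j+1},\dots,V_k,\,V_1,\dots,V_j .
\]
Let $K[S]$ be the tree obtained from $C$ by replacing its first $k$ leaves by
the $k$ trees of $Q$, and the hole by $S$. It has $q$ leaves before $S$ and
$q$ leaves after $S$. By the choice of $j$,
\begin{equation}\label{eq:rem}
  \text{the $q$-th remainder of $I[K[S]]$ is the list } I[S],\,Q .
\end{equation}
Writing $Q^g$ for $g$ consecutive copies of $Q$, put
\[
  \Phi(S,T)=\langle I[S],\ Q^g,\ T\rangle .
\]

\subsection{Moving and turning}

\begin{lemma}\label{lem:move}
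For all trees $S$ and $T$, the forest $\Phi(K[S],T)$ can be transformed into
$\Phi(S,K[T])$ by applying it to $X$ and then to $q-1$ monomials of bounded
degree.
\end{lemma}

\begin{proof}
By \eqref{eq:app}, application to $X$ gives the first remainder of $I[K[S]]$,
followed by $Q^{g-1}$ and $X_0[\langle Q,T\rangle]$. The $q-1$ joins of
Lemma~\ref{lem:context} turn the last part into $\langle K[T]\rangle$.

Perform these joins by $q-1$ steps. Each remainder of $I[K[S]]$ that occurs is
non-empty and has at most $q+k+1$ trees. So the positions of the joins are at
least two and are bounded. Altogether there are $q$ openings. By
\eqref{eq:rem}, the result is
$\langle I[S],Q,Q^{g-1},K[T]\rangle=\Phi(S,K[T])$.
\end{proof}

\begin{lemma}\label{lem:turn}
Let $Z$, $Z'$ and $T$ be trees with $|Z|\le2q$ and $|Z'|=|Z|+gk+1$. Then
$\Phi(Z,T)$ can be transformed into $\Phi(T,Z')$ by monomials of bounded
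degree.
\end{lemma}

\begin{proof}
Put $q'=|V_1|+\dots+|V_j|$. The list $A=I[Z],Q^g$ has $N=|Z|+q'+gq$ leaves,
and $N$ is bounded. The forest $\Phi(T,Z')$ is obtained from
$\langle T\rangle$ by joins, and their number is
\[
  q'+g(q-k)+(|Z'|-1)=N .
\]
These joins involve only $T$ and a bounded number of leaves immediately after
it, so their positions are bounded. Apply Lemma~\ref{lem:transfer} with $a=N$.
\end{proof}

\begin{theorem}\label{th:char}
A $B$-term $X$ equals a monomial if and only if
$\Orb(B,\{X,b_0,\dots,b_n\})$ is finite for every $n$.
\end{theorem}

\begin{proof}
If $X$ is a monomial, use Theorem~\ref{th:fin}. Otherwise we use the
construction above.

Call a tree \emph{standard} if it has the form $K^i[Z]$ with $i\ge0$ and
$|Z|\le2q$. Since $K$ adds $2q$ leaves, there is a standard tree with any
positive number of leaves. Let $S=K^i[Z]$ and $T$ be standard. Choose a
standard $Z'$ with $|Z'|=|Z|+gk+1$. By $i$ uses of Lemma~\ref{lem:move} and
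one use of Lemma~\ref{lem:turn},
\[
  \Phi(S,T)\ \longrightarrow^*\ \Phi(Z,K^i[T])\ \longrightarrow^*\ \Phi(K^i[T],Z').
\]
The two final trees are again standard, and their total number of leaves is
$|S|+|T|+gk+1$. We can therefore repeat the process, using only $X$ and
monomials of bounded degree. It produces forests of unbounded size.

By Proposition~\ref{prop:reach}(ii), the initial forest $\Phi(\cc,\cc)$ is
reachable from $B$ by monomials. Hence the orbit is infinite for all
sufficiently large $n$.
\end{proof}

\section{Computing with Forests}\label{sec:ex}

\begin{example}\label{ex:comb}
Let $T=(\lf(\lf(\cdots\lf)))$ be the right comb with $N\ge2$ leaves, and apply
$\langle T\rangle$ to $B$ repeatedly. Each of the first $N$ steps shortens the
right comb and extends a left comb behind it. After these steps the forest is
a left comb with $N+1$ leaves, so its size has grown from $N-1$ to $N$. One
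more step gives $b_N$, of size one.

Thus terms of any size can grow, even under $B$ alone. The example also shows
the roles of the two potentials. The last leaf of the right comb has a large
value of $R$, so a long run can contain this comb only after a much larger
forest. The first leaf of the left comb has $L=1$, which predicts the final
drop in size.
\end{example}

\begin{example}
Let $X=BBB=\langle(\lf\lf\lf)\rangle$. In \S\ref{sec:char} we obtain
$k=g=q=1$ and $j=0$, so that $K[S]=(\lf\,S\,\lf)$ and
$\Phi(S,T)=\langle S,\lf,T\rangle$. By \eqref{eq:app},
\[
  \Phi(K[S],T)\cdot X=\Phi(S,K[T]),\qquad
  \Phi(\lf,T)\cdot X=\Phi(K[T],\lf).
\]
So $i+1$ applications lead from $\Phi(K^i[\lf],\lf)$ to
$\Phi(K^{i+1}[\lf],\lf)$. Since $X=\Phi(K[\lf],\lf)$, we recover the known
fact that $BBB$ does not have the $\rho$-property \cite{IN20}. No auxiliary
monomials are needed here. For a general $X$ our construction does use them,
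which is why it does not settle the other half of the conjecture.
\end{example}

\section{Related work}

\subsection{Representations of $B$-terms}

Ikebuchi and Nakano \cite{IN18,IN20} use both decreasing compositions of
monomials and lists of trees. Section~\ref{sec:forest} is a version of the
second representation, and we claim no novelty for it. Their proofs of
non-periodicity exhibit families of terms that are closed under application
and along which a measure grows. Section~\ref{sec:char} follows the same
general pattern, with monomials used to keep the computation inside the
family.

\subsection{Forests and stacks}

Forests under grafting form the positive monoid of Thompson's group $F$, with
the joins corresponding to its standard generators \cite{CFP96,BB05}.
Application of $B$-terms adds the opening operation, which loses information.
The quantity $\pos(x)+r(x)$ is also familiar: it is the height of the stack
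when $x$ is pushed during a post-order evaluation of the forest. Our argument
depends on the fact that it becomes non-increasing when the size of the forest
is added.

\section{Conclusion}\label{sec:conc}

We have obtained the following results on repeated application of $B$-terms.
\begin{enumerate}[label={[\Roman*]}]
\item Every monomial has the $\rho$-property (Corollary~\ref{cor:rho}). This
proves the ``if'' half of Nakano's conjecture.
\item Monomials of degree at most $n$ have a finite orbit from every $B$-term
(Theorem~\ref{th:fin}). The orbit from $B$ has $2^{2^{\Theta(n)}}$ elements
(Theorem~\ref{th:count}).
\item No other $B$-term preserves this finiteness for all $n$ when it is added
to the arguments (Theorem~\ref{th:char}).
\end{enumerate}
It remains open whether some non-monomial has the $\rho$-property, and how
fast $\rho(b_n)$ grows.

\end{document}
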